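# Convergence to equilibrium, with rates, for $u_t=\Delta_pu+|\nabla u|^q$ in general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>1$ and $0<q<p-1$. We prove that, in every bounded regular domain, every solution of $u_t=\Delta_pu+|\nabla u|^q$ with continuous initial datum and time-independent Dirichlet data converges uniformly to a single steady state. No symmetry or sign condition is needed. For Lipschitz domains and data the rate is algebraic. In smooth domains, with zero boundary values, we obtain an explicit exponent that is asymptotically optimal as $q\uparrow p-1$. We also classify all steady states with zero boundary values in convex domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be bounded and open, let $p>1$ and $0<q<p-1$, and let $u_0\in C(\overline\Omega)$. We study
$$
u_t=\Delta_pu+|\nabla u|^q\ \text{ in }\Omega\times(0,\infty),\qquad u(x,t)=u_0(x)\ \text{ if }t=0\text{ or }x\in\partial\Omega. \tag{P}
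$$
In this range the stationary equation has no comparison principle, and there is a continuum of steady states with zero boundary values. We write $\|\cdot\|$ for the sup norm and set
$$
k=p-1-q,\quad \alpha=1+\frac1k,\quad \beta=1+\frac{(N-1)k}{p-1},\quad c_0=\Big(\frac{k}{(p-1)\beta}\Big)^{1/k},\quad a_*=\frac{c_0}{\alpha}.
$$

### Known results

The following results concern $p\ge2$ and zero boundary values.

For $N=1$, convergence to a steady state was proved by Laurençot [L] when $p=2$ and by Stinner [S] when $p>2$, using a Lyapunov functional.

For $N\ge2$, Barles, Laurençot and Stinner [BLS] treated the unit ball. They showed that the radial, non-increasing, Lipschitz steady states are
$$
w_\vartheta(x)=c_0\int_{\max\{|x|,\vartheta\}}^1\big(s-\vartheta^\beta s^{1-\beta}\big)^{1/k}\,ds,\qquad 0\le\vartheta\le1. \tag{1}
$$
(In the formula for $c_0$ in the arXiv version of [BLS], $p-q$ should read $p-1$.) Their main theorem says that the solution converges to some $w_\vartheta$ if $u_0$ is radial, non-negative and Lipschitz. No rate is given.

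The large time behaviour in general domains is listed as open in [BDL] for $p=2$. The introduction of [LS] lists both this question and the classification of steady states as unsolved for $N\ge2$. I know of no later progress, even for non-radial data in a ball.

### New results

Call $\Omega$ *regular* if for each $z\in\partial\Omega$ there is $h_z\in C(\overline\Omega)\cap W^{1,p}_{\rm loc}(\Omega)$ with
$$
h_z(z)=0,\qquad h_z>0\ \text{ on }\overline\Omega\setminus\{z\},\qquad -\Delta_ph_z\ge1\ \text{ weakly}.
$$
This holds whenever the Wiener criterion for $\Delta_p$ holds at every boundary point. Indeed, the solution of $-\Delta_ph=1$ with boundary values $|x-z|$ is then continuous on $\overline\Omega$ [GZ], and $h\ge|x-z|$ by comparison. In particular Lipschitz domains are regular, and so are all bounded open sets if $p>N$.

Put $n=1$ if $p\ne2q$, and $n=N+1$ if $p=2q$. Define
$$
\frac1{\gamma_0}=\frac qk+Nq+n,\qquad \frac1\gamma=\frac qk+\max\{1,Nq\}+n-1 .
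$$

**Theorem 1 (convergence and rate).** *Let $\Omega$ be regular and $u_0\in C(\overline\Omega)$. The viscosity solution $u$ of (P) converges uniformly on $\overline\Omega$ to a steady state $u_\infty$. More precisely, the functions $u(\cdot,t)$ have a common concave modulus of continuity $\omega$, and*
$$\|u(t)-u_\infty\|\le C\,\omega(t^{-\gamma_0})\qquad(t\ge1).$$
*If $\Omega$ is Lipschitz and $u_0$ is Hölder continuous, $\omega$ can be taken to be a power, so the rate is algebraic. If $\Omega$ satisfies a uniform exterior ball condition, and $u_0$ is Lipschitz and vanishes on $\partial\Omega$, then*
$$\|u(t)-u_\infty\|\le C\,t^{-\gamma}\qquad(t\ge1).$$

Let $\mathcal E$ be the set of steady states in $C(\overline\Omega)$ that vanish on $\partial\Omega$.

**Theorem 2 (steady states).** *Let $\Omega$ be regular.*

*(a) Let $v,w\in\mathcal E$. If $v\le w$ at every local maximum point of $v$ near which $w$ is constant, then $v\le w$ in $\Omega$. The set $\mathcal E$ has a largest element $W\not\equiv0$, and every other element is constant on some ball.*

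*(b) If $\Omega$ is convex, then $w\mapsto\max w$ is an order isomorphism of $\mathcal E$ onto $[0,\max W]$, and $w^{1/\alpha}$ is concave for every $w\in\mathcal E$.*

*(c) In the unit ball, $\mathcal E=\{w_\vartheta:0\le\vartheta\le1\}$.*

Thus in a convex domain with zero boundary values, $u_\infty$ is the unique steady state with maximum $\lim_{t\to\infty}\max u(t)$. In a ball, every such solution becomes radial in the limit. Part (b) fails in dumbbell domains (Section 6).

**Theorem 3 (lower bound).** *Let $\Omega$ be the unit ball and $q>\beta k$. There is a radial, non-negative, Lipschitz $u_0$, vanishing on $\partial\Omega$, such that*
$$\|u(t)-u_\infty\|\ge c\,t^{-\Gamma}\quad(t\ge1),\qquad \Gamma=\frac{\beta k}{q-\beta k},\quad c>0.$$

So exponential convergence fails in general, even for $p=2$ in the setting of [BLS]. For fixed $N$ and $p$, both $\gamma$ and $\Gamma$ are asymptotic to $k/(p-1)$ as $q\uparrow p-1$, so $\gamma/\Gamma\to1$. I do not claim that $\gamma$ is optimal for fixed $q$.

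### Method

The proof of Theorem 1 uses neither a Lyapunov functional nor a description of the steady states. A scaling argument in the spirit of Bénilan and Crandall [BC] shows that $u(t)$ is almost stationary for large $t$. The main step, Proposition 6, shows that approximate stationary sub- and supersolutions are uniformly close to exact ones. These trap $u$ at all later times.

As in [BLS], we use that multiplying a supersolution by $\Lambda>1$ makes it strict where its gradient does not vanish. The new work is at the points where the gradient is small. Theorem 2(b) uses the envelope method of Alvarez, Lasry and Lions [ALL], with the weights familiar from Kennington's power concavity theorem [K].

## 2. Preliminaries

For $\xi\ne0$ let
$$A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big)>0,\qquad F(\xi,X)=-\operatorname{tr}(A(\xi)X)-|\xi|^q,$$
and write $F[\phi]=F(\nabla\phi,D^2\phi)$.

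Solutions of $u_t+F[u]=0$ are viscosity solutions in the sense of Ohnuma and Sato [OS]; see also [G, Chapter 2]. At a contact point with $\nabla\phi\ne0$ the usual inequality is required. At a contact point with $\nabla\phi=0$, only suitably flat test functions are used, and one requires $\phi_t\le0$ for subsolutions and $\phi_t\ge0$ for supersolutions. For $p\ge2$ this is the usual notion [G, Proposition 2.2.8].

We use three facts from this theory: stability under uniform limits, Perron's method, and the comparison principle [OS, Theorem 3.1]. The last says that, for any bounded open $D$, a subsolution lies below a supersolution in $D\times(0,T)$ if it does so on the parabolic boundary. In particular, solutions satisfy $\|u(t)\|\le\|u_0\|$, and the flow is non-expansive in the sup norm.

For a continuous function $v(x)$ and $\kappa\geq0$, the inequality $F[v]\le\kappa$ means that $F[\phi](x)\le\kappa$ whenever $\phi\in C^2$ touches $v$ from above at $x$ and $\nabla\phi(x)\ne0$. The inequality $F[v]\ge-\kappa$ is defined symmetrically. For $\kappa=0$ these are exactly the time-independent sub- and supersolutions of the evolution equation.

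Direct computation gives
$$F[\Lambda\phi]=\Lambda^{p-1}F[\phi]+(\Lambda^{p-1}-\Lambda^q)|\nabla\phi|^q\qquad(\Lambda>0). \tag{2}$$
For $\phi(x)=-a|x-y|^\alpha$, with $a>0$ and $x\neq y$,
$$|\nabla\phi|=a\alpha|x-y|^{1/k},\qquad F[\phi]=\big((a/a_*)^k-1\big)|\nabla\phi|^q. \tag{3}$$
In particular $M-a_*|x-y|^\alpha$ is a steady state in $\mathbb R^N$ for every $M$. Finally, if $u$ is a solution and $\theta,\lambda>0$, then
$$U(x,t)=\theta\,u(x/\lambda,\theta^{p-2}\lambda^{-p}t)\quad\text{solves}\quad U_t=\Delta_pU+(\theta\lambda^{-\alpha})^k|\nabla U|^q. \tag{4}$$

Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_r=\{x\in\Omega:d(x)>r\}$.

**Lemma 4.** *If $\Omega$ is regular, (P) has a unique solution $u\in C(\overline\Omega\times[0,\infty))$. There is a concave modulus $\omega$, with $\omega(r)\ge r$, such that*
$$|u(x,t)-u(y,t)|\le\omega(|x-y|)\qquad(x,y\in\overline\Omega,\ t\ge0).$$
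*In the two special cases of Theorem 1, one can take $\omega$ to be a multiple of a power on bounded intervals, and a linear function, respectively.*

*Proof.* By the weak comparison principle, $-\Delta_ph_z\ge1$ also holds in the viscosity sense. Let $\psi_z=K_0(1-e^{-h_z})$ and $e_z=K_0e^{-h_z}$. Choose $K_0$ so large that $e_z^k\min\{1,p-1\}\ge1$. Then, in the viscosity sense,
$$-\Delta_p\psi_z\ge e_z^{p-1}\big(1+(p-1)|\nabla h_z|^p\big)\ge e_z^q|\nabla h_z|^q=|\nabla\psi_z|^q .$$
So for $K\ge1$, $K\psi_z$ is a supersolution and $-K\psi_z$ is a subsolution. Given $\eta>0$ and $K$ large, $u_0$ lies between the stationary barriers
$$u_0(z)\pm(\eta+K\psi_z). \tag{5}$$
At $t=0$ use the barriers $u_0(y)\pm(\eta+K|x-y|^m+K't)$, with $m>\max\{2,p/(p-1)\}$ and $K,K'$ large. Perron's method and comparison give existence and uniqueness.

The barriers (5) do not depend on $t$, and $\partial\Omega$ is compact. So there is a modulus $\omega$ with $|u(x,t)-u_0(z)|\le\omega(|x-z|)$ for all $z\in\partial\Omega$, $x\in\overline\Omega$ and $t\geq0$. Enlarge $\omega$ so that it is concave, satisfies $\omega(r)\ge r$, and is a modulus for $u_0$. Comparing $u(x+h,t)$ with $u(x,t)\pm\omega(|h|)$ in $\Omega\cap(\Omega-h)$ gives the estimate.

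In a Lipschitz domain, the functions $h_z$ constructed in Section 1 satisfy $|x-z|\le h_z\le C|x-z|^\mu$ uniformly in $z$, by the standard boundary Hölder estimate. If $u_0\in C^{0,\nu}$, take $\eta=Cr^\nu$ and $K=Cr^{\nu-1}$ in (5). The choice $r=|x-z|^\mu$ gives the Hölder exponent $\mu\nu$.

Under the uniform exterior ball condition, choose balls with $\overline B_R(y_z)\cap\overline\Omega=\{z\}$ and take $h_z=K(e^{-\mu R^2}-e^{-\mu|x-y_z|^2})$ with $\mu,K$ large. Then $c\,d(x)\le\psi_z(x)\le C|x-z|$. If $|u_0|\le Ld$, we can take $\eta=0$ in (5), and $\omega$ is linear. ∎

Since the boundary values do not depend on time, Lemma 4 gives
$$|u(x,s)-u(x,t)|\le2\omega(d(x))\qquad(s,t\ge0). \tag{6}$$

## 3. Solutions move slowly

In Sections 3 and 5, constants may depend on $N,p,q,\Omega,u_0$, but not on $\varepsilon$ or $t$.

**Lemma 5.** *For small $\varepsilon>0$ and every $t>0$, there are $v^\pm\in C(\overline\Omega)$ with modulus $\omega$ such that*
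$$\|v^\pm-u(t)\|\le C\omega(\varepsilon),\qquad F[v^-]\le\kappa,\qquad F[v^+]\ge-\kappa,\qquad \kappa=\frac{C\omega(\varepsilon)}{\varepsilon^nt}.$$

*Proof.* Let $T=\varepsilon^nt$. We first show that
$$\|u(s)-u(t)\|\le C\omega(\varepsilon)\qquad\text{for }|s-t|\le T. \tag{7}$$

*Case $p\ne2q$.* Put $\sigma=(2q-p)/k\neq0$. By (4), $U(x,\tau)=\lambda^\alpha u(x/\lambda,\lambda^\sigma\tau)$ is a solution in $\lambda\Omega$. Choose $\lambda$ with $\lambda^\sigma=s/t$, so that $|\lambda-1|\le C\varepsilon$, and let $D=\Omega\cap\lambda\Omega$. By Lemma 4,
$$|U(x,\tau)-u(x,\lambda^\sigma\tau)|\le C\omega(\varepsilon)\qquad(x\in\overline D,\ \tau\ge0).$$
Every $x\in\overline\Omega\setminus D$ satisfies $d(x)\le C\varepsilon$. With (6), this gives $|U-u|\le C\omega(\varepsilon)$ on the parabolic boundary of $D\times(0,\infty)$. By comparison the same bound holds inside. Taking $\tau=t$ gives (7) on $D$, and (6) gives it elsewhere.

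*Case $p=2q$.* Here $p>2$. For $0<\theta<1$, the function $\theta u(x,\theta^{p-2}\tau)$ is a subsolution by (4). Comparison gives
$$u(x,\theta^{p-2}\tau)\le u(x,\tau)+2(1-\theta)\|u_0\|.$$
Since $1-\theta\le-\log\theta$, the function $\tilde u=u+\frac{2\|u_0\|}{p-2}\log\tau$ is non-decreasing in $\tau$.

The increase of $\int_\Omega\tilde u\,dx$ over $[t/4,t/2]$ is at most $C$. Hence there is a subinterval $[s_1,s_2]$ of length $2T$ for which $g=\tilde u(s_2)-\tilde u(s_1)\ge0$ satisfies $\int_\Omega g\le C\varepsilon^{N+1}$. For $x\in\Omega_\varepsilon$, averaging over $B_\varepsilon(x)$ gives $g(x)\le2\omega(\varepsilon)+C\varepsilon$. Together with (6), this shows $\|u(s)-u(s')\|\le C\omega(\varepsilon)$ for $s,s'\in[s_1,s_2]$. The flow is non-expansive, so the bound persists on the later interval $[t-T,t+T]$. This proves (7).

Now let $E$ be the right-hand side of (7), and put
$$v^+(x)=\min_{|s-t|\le T}\Big\{u(x,s)+\frac{2E(s-t)^2}{T^2}\Big\}.$$
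Then $v^+$ has modulus $\omega$ and $\|v^+-u(t)\|\le E$. By (7), every minimiser $s$ satisfies $|s-t|<T$. If $\phi$ touches $v^+$ from below at $x$ with $\nabla\phi(x)\ne0$, then $\phi(x')-2E(s'-t)^2/T^2$ touches $u$ from below at $(x,s)$. Hence $F[\phi](x)\ge-4E/T$. The function $v^-$ is defined symmetrically, with a maximum. ∎

## 4. From approximate to exact barriers

**Proposition 6.** *There are $c,C>0$, depending only on $N,p,q$ and $\operatorname{diam}\Omega$, with the following property. Let $\varepsilon,\delta\in(0,\frac12]$, let $v\in C(\overline\Omega)$ have modulus $\omega$, and let*
$$0\le\kappa\le c\,\varepsilon^{q/k}\min\{\delta,\varepsilon^{Nq}\}. \tag{8}$$
*If $F[v]\le\kappa$ in $\Omega$ (respectively $F[v]\ge-\kappa$), then there is a stationary subsolution (respectively supersolution) $w\in C(\overline{\Omega_{2\varepsilon}})$ in $\Omega_{2\varepsilon}$ with*
$$|w-v|\le C\big(\omega(\varepsilon)+\varepsilon+\delta\|v\|\big).$$

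*Proof.* On $\overline{\Omega_r}$ define the continuous functions
$$v^{a,r}(x)=\max_{|y-x|\le r}\{v(y)-a|x-y|^\alpha\},\qquad v_{a,r}(x)=\min_{|y-x|\le r}\{v(y)+a|x-y|^\alpha\}.$$
Both differ from $v$ by at most $\omega(r)$. Call an extremal point $y$ *interior* if $|y-x|<r$.

Suppose $\phi$ touches $v^{a,r}$ from above, or $v_{a,r}$ from below, at $x\in\Omega_r$, and let $y$ be an extremal point. Then:

- **(i)** Up to an additive constant, $\phi(\cdot+x-y)$ touches $v$ at $y$ from the same side.
- **(ii)** If $|y-x|=r$, then $|\nabla\phi(x)|\ge a\alpha r^{1/k}$.

For (i), move $x$ and $y$ by the same vector. For (ii), keep $y$ fixed, move $x$ towards $y$, and differentiate.

**Subsolutions.** Let $w=(1-\delta)v^{a_*,\varepsilon}$. Let $\phi$ touch $v^{a_*,\varepsilon}$ from above at $x$ with $\nabla\phi(x)\ne0$, and let $y$ be a maximiser.

If $y$ is interior, then $\phi$ also touches the steady state $v(y)-a_*|\cdot-y|^\alpha$ from above at $x$. So $F[\phi](x)\le0$, and $F[(1-\delta)\phi](x)\le0$ by (2).

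Otherwise (i), (ii) and (2) give $F[(1-\delta)\phi](x)\le\kappa-c'\delta\varepsilon^{q/k}$, with $c'=c'(N,p,q)>0$. This is non-positive by (8). Thus $w$ is a subsolution.

**Supersolutions.** Set
$$a_1=a_*/2,\qquad a=2^{-\alpha-2}a_1,\qquad \eta=a\varepsilon^\alpha,\qquad b=v_{a,\varepsilon},\qquad b_1=v_{a_1,\varepsilon/2}.$$
Then $a_1(\varepsilon/2)^\alpha=4\eta$, and $b\le b_1$ in $\Omega_\varepsilon$. We will show that $b$ can have a small gradient only on almost flat caps, which can then be cut off.

*Step 1: interior minimisers are very close to $x$.* Let $y\neq x$ be an interior minimiser for $b(x)$ or for $b_1(x)$. Then, up to a constant, $-a|\cdot-x|^\alpha$ or $-a_1|\cdot-x|^\alpha$ touches $v$ from below at $y$. Since $a,a_1<a_*$, (3) and $F[v]\ge-\kappa$ give $|x-y|^{q/k}\le C\kappa$. By (8), every interior minimiser therefore satisfies
$$|x-y|^{1/k}\le\mu\,\varepsilon^{N+1/k},\qquad\text{and so}\qquad |x-y|\le\mu^k\varepsilon\le\varepsilon/2. \tag{9}$$
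Here $\mu>0$ can be made as small as we wish by decreasing $c$.

Let $P$ be the set of $x\in\Omega_\varepsilon$ for which $b(x)$ has an interior minimiser. By (9), $P$ is relatively closed in $\Omega_\varepsilon$.

*Step 2: points of $P$ lie on almost flat caps.* Let $x_0\in P$ and $m=b(x_0)$. Let $U$ be the component of the open set $\{x\in\Omega_\varepsilon:b(x)>m-\eta\}$ that contains $x_0$. We claim that
$$b\le m+\eta\quad\text{in }U. \tag{10}$$

For $x\in U$ and $|y-x|\le\varepsilon$ we have $v(y)\ge b(x)-\eta>m-2\eta$. Let $U'=U+B_{\varepsilon/2}(0)\subset\Omega_{\varepsilon/2}$. If $x\in U'$ and $|y-x|=\varepsilon/2$, it follows that
$$v(y)+a_1|x-y|^\alpha>m+2\eta.$$
So at each $x\in U'$ with $b_1(x)<m+2\eta$, any minimiser $y$ for $b_1(x)$ is interior. The $C^1$ function $v(y)+a_1|\cdot-y|^\alpha$ then touches $b_1$ from above at $x$. By (9), its gradient at $x$ has length at most
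$$\ell=a_1\alpha\mu\,\varepsilon^{N+1/k}.$$

Consider $g=\min\{b_1,m+2\eta\}$. At every point of $U'$ it is touched from above either by such a function or by a constant. Its upper Dini derivatives in unit directions are therefore at most $\ell$. Hence $g$ is $\ell$-Lipschitz on each convex subset of $U'$.

Take a grid of closed cubes of diameter $\varepsilon/4$. The cubes that meet $U$ lie in $U'$, their union is connected, and there are at most $C\varepsilon^{-N}$ of them. Therefore, for small $\mu$,
$$\operatorname{osc}_Ug\le C\varepsilon^{1-N}\ell\le C\mu\varepsilon^\alpha\le\eta/2 .$$
By (9), the interior minimiser for $b(x_0)$ is a competitor for $b_1(x_0)$. So, for small $\mu$,
$$b_1(x_0)\le m+a_1(\mu^k\varepsilon)^\alpha\le m+\eta/2.$$
Thus $g\le m+\eta$ in $U$. It follows that $b\le b_1=g\le m+\eta$ there, which is (10).

*Step 3: cutting off the caps.* Cover the compact set $P\cap\overline{\Omega_{2\varepsilon}}$ by finitely many of the sets from Step 2, say $U_i$, with levels $m_i$. Let $f_i=m_i-\eta$ in $U_i$ and $f_i=b$ in $\Omega_\varepsilon\setminus U_i$. Each $f_i$ is continuous, because $b=m_i-\eta$ on $\partial U_i\cap\Omega_\varepsilon$. Let $f$ be the minimum of $b$ and the $f_i$. By (10),
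$$b-2\eta\le f\le b.$$
So $w=(1+\delta)f$ satisfies the required estimate.

Let $\phi$ touch $f$ from below at $x\in\Omega_{2\varepsilon}$ with $\nabla\phi(x)\ne0$. Suppose $f(x)<b(x)$. Then $x\in U_i$ and $f(x)=m_i-\eta$ for some $i$. Since $f\le m_i-\eta$ in $U_i$, the function $\phi$ has a local maximum at $x$, which is impossible.

Hence $f(x)=b(x)$. Then $x$ lies in no $U_i$, so $x\notin P$. Also, $\phi$ touches $b$ from below at $x$. By (i) and (ii),
$$F[\phi](x)\ge-\kappa,\qquad |\nabla\phi(x)|\ge a\alpha\varepsilon^{1/k}.$$
Now (2) and (8) give $F[(1+\delta)\phi](x)\ge-C\kappa+c'\delta\varepsilon^{q/k}\ge0$. Thus $w$ is a supersolution. ∎

## 5. Proof of Theorem 1

Let $\varepsilon$ be small and $\delta=\omega(\varepsilon)\le\frac12$. The number $\kappa$ of Lemma 5 satisfies (8) as soon as
$$t\ge C\,\varepsilon^{-n-q/k}\max\{1,\ \omega(\varepsilon)\varepsilon^{-Nq}\}. \tag{11}$$
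For such $t$, apply Proposition 6 to $v^-$ and $v^+$. We obtain a stationary subsolution $w^-$ and a stationary supersolution $w^+$ in $\Omega_{2\varepsilon}$ with $|w^\pm-u(t)|\le C\omega(\varepsilon)$.

By (6), $|u(x,s)-u(x,t)|\le4\omega(\varepsilon)$ for all $s$ when $d(x)\le2\varepsilon$. Comparison in $\Omega_{2\varepsilon}\times(t,\infty)$ therefore gives
$$w^--C\omega(\varepsilon)\le u(s)\le w^++C\omega(\varepsilon)\qquad(s\ge t).$$
Hence (11) implies
$$\sup_{s\ge t}\|u(s)-u(t)\|\le C\omega(\varepsilon).$$
So $u(t)$ converges uniformly, and by stability its limit is a steady state.

For large $t$, (11) holds with $\varepsilon=C't^{-\gamma_0}$ and $C'$ large. If $\omega$ is linear, it holds with $\varepsilon=C't^{-\gamma}$. Concavity of $\omega$ and Lemma 4 give all the stated estimates for large $t$. On bounded time intervals they follow by enlarging $C$. ∎

**Remark.** If $u_0\ge0$ and $u_0\not\equiv0$, then $u_\infty\not\equiv0$. Indeed, $u_0$ lies above a steady state $M-a_*|x-y|^\alpha$ with $y\in\Omega$ and $M>0$ small, and so does $u(t)$.

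## 6. Steady states

A stationary supersolution $w$ satisfies $-\Delta_pw\ge0$. Hopf's barrier has non-vanishing gradient, so the classical proofs give the following two facts.

- **(H1)** If $w$ attains its minimum over a connected open set, it is constant there.
- **(H2)** If $w>m$ in $B_r(y)\Subset\Omega$, then $w(x)\ge m+c(r-|x-y|)$ in that ball, for some $c>0$.

In particular, all elements of $\mathcal E$ are non-negative. The next lemma describes how comparison can fail.

**Lemma 7.** *Let $v,w\in C(\overline\Omega)$ be a stationary subsolution and supersolution, with $v\le w$ on $\partial\Omega$ and $\max(v-w)>0$. For every small $\varepsilon>0$ there is $y_0\in\Omega_\varepsilon$ such that:*

1. *$v(y_0)>w(y_0)$, $v$ has a local maximum at $y_0$, and $w$ is constant in $B_\varepsilon(y_0)$;*
2. *$w\ge w(y_0)$ in $B_\varepsilon(y)$ whenever $y\in\Omega_\varepsilon$ and $v(y)=v(y_0)$.*

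*Proof.* The function $w_\varepsilon(y)=\min_{\overline B_\varepsilon(y)}w$ is a supersolution in $\Omega_\varepsilon$. Take $\theta<1$ close to $1$ and $\varepsilon$ small. Then every maximum point of $\theta v-w_\varepsilon$ over $\overline{\Omega_\varepsilon}$ lies in $\Omega_\varepsilon\cap\{v>w\}$. For large $j$, the function
$$\theta v(x)-w_\varepsilon(y)-j|x-y|^2$$
has a maximum point $(x_j,y_j)\in\Omega_\varepsilon\times\Omega_\varepsilon$.

Suppose $\xi=2j(x_j-y_j)\ne0$. The theorem on sums [CIL, Theorem 3.2] gives matrices $X\le Y$ with
$$|\xi|^q\le-\operatorname{tr}(A(\xi)Y)\le-\operatorname{tr}(A(\xi)X)\le\theta^k|\xi|^q,$$
which is absurd. So $x_j=y_j=:y_0$. This point maximises $\theta v-w_\varepsilon$, and with $m=w_\varepsilon(y_0)$ we have
$$w_\varepsilon(y)\ge m-j|y-y_0|^2. \tag{12}$$

Suppose $w$ is not constant in $B_\varepsilon(y_0)$. By (H1), $w>m$ in this ball, and $w(x_0)=m$ at some point $x_0$ of its boundary. Put $r(x)=\varepsilon-|x-y_0|$. By (H2), $w\ge m+cr$ inside the ball. By (12), $w\ge m-jr^2$ just outside it. So for every $K$, the function $m+\frac c2r+Kr^2$ touches $w$ from below at $x_0$, with non-zero gradient. For large $K$ this contradicts $F[w]\ge0$.

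Hence $w\equiv m$ in $B_\varepsilon(y_0)$. By maximality of $y_0$,
$$\theta\big(v(y)-v(y_0)\big)\le w_\varepsilon(y)-m\qquad(y\in\Omega_\varepsilon).$$
This gives assertion 2. For $y$ near $y_0$ we have $w_\varepsilon(y)\le w(y_0)=m$, so $y_0$ is a local maximum point of $v$. ∎

**Lemma 8.** *If $\Omega$ is convex and $w\in\mathcal E$, then $z=w^{1/\alpha}$ is concave.*

*Proof.* Assume $w\not\equiv0$, so that $z>0$ in $\Omega$ by (H1). For smooth $\phi>0$ with $\nabla\phi\neq0$, the relation $(\alpha-1)k=1$ gives
$$F[\phi^\alpha]=\frac{(\alpha\phi^{\alpha-1})^{p-1}}{\phi}\big(-\phi\,\Delta_p\phi-G(\nabla\phi)\big),\qquad G(\xi)=\frac{p-1}k|\xi|^p+\alpha^{-k}|\xi|^q .$$
Thus $-z\Delta_pz\le G(\nabla z)$ in the viscosity sense.

Let $Z$ be the concave envelope of $z$ on $\overline\Omega$. It is non-negative, upper semicontinuous, and zero on $\partial\Omega$, hence continuous on $\overline\Omega$. We show that $v=Z^\alpha$ is a subsolution.

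Let $\phi$ touch $Z$ from above at $x\in\Omega$, with $\xi=\nabla\phi(x)\ne0$. Write $x=\sum\lambda_ix_i$ and $Z(x)=\sum\lambda_iz(x_i)$ as a finite convex combination with $\lambda_i>0$. Let $J=\{i:x_i\in\Omega\}$, which is non-empty because $Z(x)>0$. The function
$$(y_i)_{i\in J}\mapsto\sum_{J}\lambda_iz(y_i)-\phi\Big(x+\sum_J\lambda_i(y_i-x_i)\Big)$$
has a local maximum at $(x_i)_{i\in J}$. By the theorem on sums, for each $\eta>0$ there are $(\xi,X_i)$ in the closed superjet of $z$ at $x_i$ such that
$$\operatorname{diag}(\lambda_iX_i)\le H+\eta H^2,\qquad H=\big(\lambda_i\lambda_jD^2\phi(x)\big)_{i,j\in J}.$$
Put $\mu_i=z(x_i)/Z(x)$, so that $\sum_J\lambda_i\mu_i=1$. Testing on vectors $(\mu_ih)_{i\in J}$ gives $\sum_J\lambda_i\mu_i^2X_i\le D^2\phi(x)+C\eta I$. Therefore
$$-Z(x)\Delta_p\phi(x)\le\sum_J\lambda_i\mu_i\big(-z(x_i)\operatorname{tr}(A(\xi)X_i)\big)+C\eta\le G(\xi)+C\eta .$$
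Letting $\eta\to0$ shows that $v$ is a subsolution.

We have $v\ge w$ and $\max v=\max w=:M$. The set $K=\{v=M\}$ is a compact convex subset of $\Omega$, and it contains a point where $w=M$.

Suppose $v\not\equiv w$, and apply Lemma 7 with $\varepsilon$ so small that $K\subset\Omega_\varepsilon$. A local maximum of the concave function $Z$ is global, so $y_0\in K$ and $w(y_0)<M$. By assertion 2, $w\ge w(y_0)$ in the connected open set $K+B_\varepsilon(0)$. By (H1), $w\equiv w(y_0)<M$ on $K$, a contradiction. So $z=Z$. ∎

**Proof of Theorem 2.** (a) The comparison statement follows from Lemma 7.

The supersolutions $\psi_z$ of Lemma 4 are not constant on any ball, since $-\Delta_ph_z\ge1$ weakly. By Lemma 7, every $w\in\mathcal E$ lies below $\inf_z\psi_z$. This infimum is bounded and tends to $0$ at $\partial\Omega$. So it lies below some $u_0\in C(\overline\Omega)$ that vanishes on $\partial\Omega$. By Theorem 1 and comparison, the corresponding limit $W=u_\infty$ is the largest element of $\mathcal E$. The remark in Section 5 shows $W\not\equiv0$. If $w\in\mathcal E$ and $w\ne W$, Lemma 7 with $v=W$ shows that $w$ is constant on a ball.

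(b) Concavity is Lemma 8. Let $v,w\in\mathcal E$ with $\max v\le\max w$. If $w$ is constant near a point, then concavity gives $w=\max w\ge v$ there. So $v\le w$ by (a). This proves the ordering and injectivity.

For surjectivity, take $u_0=sW$ with $s\in[0,1]$. The flow is non-expansive, so $\max u_\infty$ depends continuously on $s$. It equals $0$ at $s=0$ and $\max W$ at $s=1$.

(c) The functions (1) belong to $\mathcal E$. They are $C^1$ and solve the equation classically where their gradient is non-zero, by (13) below. Since $w_0$ is not constant on any ball, $w_0=W$. The maxima of the $w_\vartheta$ fill $[0,\max W]$, so (b) shows that there are no other steady states. ∎

**Example: (b) fails without convexity.** Let $N\ge2$. Let $\Omega$ be a smooth connected domain containing the balls $B_1(\pm3e_1)$, whose neck $D=\Omega\cap\{|x_1|<1\}$ lies in $\{|x_2|<\delta\}$. For $M_\pm\in[4\delta,a_*]$ take
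$$u_0=\sum_\pm\big(M_\pm-a_*|x\mp3e_1|^\alpha\big)_+,\qquad S=a_*x_1^2+2\sqrt{\delta(x_2+2\delta)}.$$
In $D$, $|\nabla S|$ is bounded above and below by positive constants independent of $\delta$, while $\partial_2^2S\le-c/\delta$. So $F[S]>0$ for small $\delta$. Comparison in $D$ gives $u\le S$, and hence $u\le4\delta$ on $\{x_1=0\}$.

Comparison with constants then gives $u\le M_\pm$ in $\Omega\cap\{\pm x_1>0\}$. Comparison with the steady states $M_\pm-a_*|x\mp3e_1|^\alpha$ gives $u(\pm3e_1,t)\ge M_\pm$. Thus $u_\infty(\pm3e_1)=M_\pm$, and $\mathcal E$ contains a two-parameter family that is not totally ordered.

## 7. Proof of Theorem 3

For a radial function $V$ with $y(r)=-V'(r)>0$, the equation $F[V]=0$ reads
$$(y^k)'+\frac{\beta-1}{r}\,y^k=\frac k{p-1}. \tag{13}$$
Its solutions are $y^k=c_0^k(r+Br^{1-\beta})$, $B\in\mathbb R$. For $0\le\rho\le\frac12$ define
$$V_\rho(x)=c_0\int_{|x|}^1\big(s+\min\{s,\rho\}^\beta s^{1-\beta}\big)^{1/k}ds .$$
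Then $V_0=w_0=W$. For $|x|>\rho$ we have $F[V_\rho]=0$ by (13). For $0<|x|<\rho$ we have $V_\rho=\text{const}-2^{1/k}a_*|x|^\alpha$, so (3) gives
$$F[V_\rho]=|\nabla V_\rho|^q\le C\rho^{q/k}.$$

For $\rho>0$ the function $V_\rho(x)$ is $C^1$ in $(x,\rho)$, and
$$\partial_\rho V_\rho(x)=\frac{c_0\beta}{k}\rho^{\beta-1}\int_{\max\{|x|,\rho\}}^1\big(s+\rho^\beta s^{1-\beta}\big)^{1/k-1}s^{1-\beta}\,ds\ \ge0 .$$
Keeping only $s\in[\frac12,1]$ shows that $\partial_\rho V_\rho\ge c\rho^{\beta-1}$ for $|x|\le\rho$.

Let $\rho(t)$ solve
$$\rho'=-K\rho^{1+q/k-\beta},\qquad\rho(0)=\tfrac12,$$
with $K$ large. We check that $\underline u(x,t)=V_{\rho(t)}(x)$ is a subsolution.

- For $|x|\ne0,\rho(t)$, the bounds above give $\underline u_t+F[\underline u]\le0$ classically.
- At $|x|=\rho(t)$, a test function from above has the same first derivatives as $\underline u$. Its spatial Hessian dominates the one-sided Hessian of $\underline u$ taken from $|x|<\rho(t)$. So the inequality holds there too.
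- At $x=0$ the gradient vanishes and $\underline u_t\le0$.

Take $u_0=V_{1/2}$. Then $u\ge\underline u$ by comparison, and $u_\infty\le W=V_0$ by Theorem 2. Hence
$$\|u(t)-u_\infty\|\ge V_{\rho(t)}(0)-V_0(0)\ge c\,\rho(t)^\beta .$$
Since $q/k>\beta$, we have $\rho(t)\ge c\,t^{-k/(q-\beta k)}$ for $t\ge1$. This gives the claim. ∎

## References

[ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997), 265–288.

[BC] Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23–39.

[BDL] S. Benachour, S. Dăbuleanu-Hapca, Ph. Laurençot, *Decay estimates for a viscous Hamilton–Jacobi equation with homogeneous Dirichlet boundary conditions*, Asymptot. Anal. 51 (2007), 209–229; arXiv:math/0609332.

[BLS] G. Barles, Ph. Laurençot, C. Stinner, *Convergence to steady states for radially symmetric solutions to a quasilinear degenerate diffusive Hamilton–Jacobi equation*, Asymptot. Anal. 67 (2010), 229–250; arXiv:0907.0566.

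[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[G] Y. Giga, *Surface Evolution Equations: A Level Set Approach*, Birkhäuser, 2006.

[GZ] R. Gariepy, W. P. Ziemer, *A regularity condition at the boundary for solutions of quasilinear elliptic equations*, Arch. Rational Mech. Anal. 67 (1977), 25–39.

[K] A. U. Kennington, *Power concavity and boundary value problems*, Indiana Univ. Math. J. 34 (1985), 687–704.

[L] Ph. Laurençot, *Convergence to steady states for a one-dimensional viscous Hamilton–Jacobi equation with Dirichlet boundary conditions*, Pacific J. Math. 230 (2007), 347–364.

[LS] Ph. Laurençot, C. Stinner, *Convergence to separate variables solutions for a degenerate parabolic equation with gradient source*, J. Dynam. Differential Equations 24 (2012), 29–49; arXiv:1005.3606.

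[OS] M. Ohnuma, K. Sato, *Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation*, Comm. Partial Differential Equations 22 (1997), 381–411.

[S] C. Stinner, *Convergence to steady states in a viscous Hamilton–Jacobi equation with degenerate diffusion*, J. Differential Equations 248 (2010), 209–228.
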